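# A short proof that the arc-analytic type of a convenient weighted homogeneous polynomial determines its weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campesato proved that the arc-analytic type of a singular, convenient, non-degenerate, weighted homogeneous real polynomial determines its weights. We give a short proof, based on a reflection identity between coefficients of the zeta function. We quote only the basic properties of the virtual Poincaré polynomial and the invariance of Fichou's zeta functions. We also show by an example that these zeta functions do not determine the weights if convenience is dropped.

## 1. Introduction

Two Nash germs $f,g:(\mathbb R^d,0)\to(\mathbb R,0)$ are *arc-analytically equivalent* if $f=g\circ\varphi$, where $\varphi$ is a germ of semialgebraic homeomorphism of $(\mathbb R^d,0)$ that maps analytic arcs to analytic arcs and satisfies $|\det d\varphi|>c>0$ wherever $d\varphi$ is defined. This relation coincides with blow-Nash equivalence [C1].

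A polynomial $f\in\mathbb R[x_1,\dots,x_d]$ is *weighted homogeneous* with normalized weights $w_1,\dots,w_d\in\mathbb Q_{>0}$ if $\sum_i\nu_iw_i=1$ for each of its monomials $x^\nu$. It is *convenient* if it contains a monomial $x_i^{\delta_i}$ for each $i$. In that case $w_i=1/\delta_i$. It is *non-degenerate* if, for each compact face $\tau$ of its Newton polyhedron, the sum $f_\tau$ of the terms of $f$ with exponent in $\tau$ has no critical point in $(\mathbb R^*)^d$.

**Theorem** (Campesato [C2, Theorem 1.1]). *Let $f,g\in\mathbb R[x_1,\dots,x_d]$ be convenient, non-degenerate, weighted homogeneous, and arc-analytically equivalent. Then either both are non-singular and arc-analytically equivalent to $x_1$, or they have the same normalized weights up to order.*

### Previous work

Fukui [Fu] conjectured that the weights of a real weighted homogeneous isolated singularity are blow-analytic invariants. Abderrahmane [A] treated two variables. Fichou and Fukui [FF] proved the theorem above for $d=3$. Campesato proved it for Brieskorn polynomials in [C1] and in general in [C2]. His later classification of Brieskorn polynomials [C3] quotes the invariance of the exponents from [C1]. I know of no other proof of the theorem.

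The proof in [C2] has three parts.

1. It computes a modified zeta function from the general Newton polyhedron formula, in a completed equivariant Grothendieck ring.
2. It shows that certain coefficients are non-zero by a parity argument. This uses complex Milnor fibres, theorems of Kouchnirenko and Khovanskii, and a reduction to the Brieskorn case.
3. It bounds the $\delta_i$ using a limit over the primes. It then recovers them by an eight-step elimination with eight systems of congruences.

### What is new

The main new point is the reflection identity (4) below. Put $s(n)=\sum_i\lfloor n/\delta_i\rfloor$. The $n$-th coefficient of the modified zeta function is $u^{-s(n)}$ times an unknown polynomial in $u$. The same polynomial occurs in the $(M-n)$-th coefficient, where $M$ is a common multiple of the $\delta_i$. Cancelling it shows that $s(n-1)+s(n)$ is an invariant whenever the $n$-th coefficient is non-zero. After that, one system of congruences suffices for part 3 (Lemma 3).

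We also replace part 1 by one explicit bijection between sets of jets (Lemma 1), and part 2 by one sign involution (Lemma 2). No result of [C2] is used. The example in Section 5 also appears to be new.

Several ideas are inherited. Modified zeta functions go back to [DL] and [KP]. The ideas of using parity and the Chinese remainder theorem for this problem are Campesato's. For convenient non-degenerate polynomials, the formula in Lemma 1 can also be read off from [C2, §4]. Our proof of it is a form of the classical stationary phase argument for $p$-adic exponential sums.

## 2. The invariant

We quote two general results, both of which are also inputs to [C2].

**Fact A** ([MP1], [MP2, Theorem 4.6]). To each Zariski-constructible set $X\subset\mathbb R^k$ is attached its *virtual Poincaré polynomial* $\beta(X)\in\mathbb Z[u]$. It is additive on disjoint unions, multiplicative on products, and invariant under bijections with Zariski-constructible graph. Moreover $\beta(\mathbb R^k)=u^k$, and the value of $\beta(X)$ at $u=-1$ is the Euler characteristic with compact supports $\chi_c(X)$.

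Let $\mathcal L_n\cong\mathbb R^{nd}$ be the space of jets $\gamma(t)=a_1t+\dots+a_nt^n$ with $a_k\in\mathbb R^d$. For $c\in\mathbb R$ put
$$X_n^c=\{\gamma\in\mathcal L_n:\ f(\gamma(t))\equiv ct^n \bmod t^{n+1}\},\qquad X_n^*=\bigcup_{c\ne0}X_n^c .$$

**Fact B** ([Fi], [C1, Theorem 7.11]). For any Nash germ $f$, Fichou's zeta functions
$$\sum_{n\ge1}\beta(X_n^*)\,u^{-nd}T^n\qquad\text{and}\qquad\sum_{n\ge1}\beta(X_n^{\pm1})\,u^{-nd}T^n$$
depend only on the arc-analytic type of $f$.

The set $X_0^0$ is a point, and
$$X_n^0\sqcup X_n^*=X_{n-1}^0\times\mathbb R^d.\tag{1}$$
By induction, each $\beta(X_n^0)$ is therefore an arc-analytic invariant. Hence so is
$$A_n=u^{-nd}\bigl(\beta(X_n^0)-\beta(X_n^1)\bigr)\in\mathbb Z[u,u^{-1}]\qquad(n\ge1).$$
Up to sign, $A_n$ is a specialization of the $n$-th coefficient of the modified zeta function of [C1].

## 3. Three lemmas

In Lemmas 1 and 2, $f$ is weighted homogeneous with normalized weights $0<w_i<1$ and has no critical point in $\mathbb R^d\setminus\{0\}$. Put
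$$s(n)=\sum_i\lfloor nw_i\rfloor,\qquad V_n=\{x\in\mathbb R^d:\ x_i=0\text{ whenever }nw_i\notin\mathbb Z\},$$
$$P_n=\beta\bigl(V_n\cap f^{-1}(0)\bigr)-\beta\bigl(V_n\cap f^{-1}(1)\bigr).$$
Note that $P_n=1$ if $V_n=\{0\}$.

**Lemma 1.** *For all $n\ge1$ we have $A_n=u^{-s(n)}P_n$.*

*Proof.* For $\gamma\in\mathcal L_n$ let $m=\min_i(\operatorname{ord}\gamma_i)/w_i$, where $\operatorname{ord}0=\infty$. We split $\mathcal L_n$ into two parts according to $m$, and treat $t$ as a small positive real variable.

*Jets with $m\ge n$.* Write $\gamma_i=t^{nw_i}y_i(t)$, so that $f(\gamma)=t^nf(y)=f(y(0))\,t^n+o(t^n)$. Such a jet is given by an arbitrary point $y(0)\in V_n$, together with arbitrary coefficients of $t^k$ in $\gamma_i$ for $nw_i<k\le n$. There are $nd-s(n)$ such coefficients. So this part of $X_n^c$ is isomorphic to $(V_n\cap f^{-1}(c))\times\mathbb R^{nd-s(n)}$, and these jets contribute $u^{-s(n)}P_n$ to $A_n$.

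*Jets with $m<n$.* We show that these contribute $0$. Write $\gamma_i=t^{mw_i}y_i(t)$ and $a=y(0)$. Then $a\neq0$, so there is a first index $j$ with $\partial_jf(a)\ne0$. The polynomial
$$\partial_jf(\gamma(t))=t^{m(1-w_j)}\,\partial_jf(y(t))$$
has order exactly $k=m(1-w_j)$. Thus $k$ is an integer with $0<k<n$, and we may define
$$\Phi_\pm(\gamma)=\gamma\pm\frac{t^{n-k}}{\partial_jf(a)}\,e_j\in\mathcal L_n,$$
where $e_j$ is the $j$-th basis vector.

This adds $\pm t^{n-m}e_j/\partial_jf(a)$ to $y$. Since $n>m$, it changes none of $m$, $a$, $j$. Hence $\Phi_+$ and $\Phi_-$ are mutually inverse bijections of the set of jets with $m<n$. Their graphs are constructible: there are finitely many pairs $(m,j)$, and for fixed $m$ each coordinate of $a$ is either zero or a fixed coefficient of $\gamma$. By Taylor's formula,
$$f(\Phi_\pm(\gamma))=t^m\bigl(f(y)\pm t^{n-m}+o(t^{n-m})\bigr)=f(\gamma)\pm t^n+o(t^n).$$
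So $\Phi_+$ maps this part of $X_n^0$ bijectively onto this part of $X_n^1$, and the two cancel in $A_n$. ∎

**Lemma 2.** *If $V_k=\{0\}$, then $P_{2^rk}\neq0$ for all $r\ge0$.*

*Proof.* For $n\ge1$, consider the involution of $V_{2n}$ that multiplies each of its coordinates $x_i$ by $(-1)^{2nw_i}$. It preserves $f$, because it multiplies each monomial by $(-1)^{2n}$. Its fixed space is $V_n$.

Sort the non-fixed points of $V_{2n}\cap f^{-1}(c)$ by the index and sign of the first non-zero coordinate that the involution flips. The involution exchanges the resulting locally closed pieces in pairs. Hence
$$\chi_c(V_{2n}\cap f^{-1}(c))\equiv\chi_c(V_n\cap f^{-1}(c))\pmod 2,$$
and so $P_{2n}(-1)\equiv P_n(-1)\pmod 2$. Since $P_k=1$, every $P_{2^rk}(-1)$ is odd. ∎

**Lemma 3.** *Let $N$ be a positive multiple of $6$. Call $n\ge1$* good *if no odd prime factor of $N$ divides $n$. Let $D(0)=0,D(1),D(2),\dots$ be integers such that*

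* *(a) the jump $J(n)=D(n)-D(n-1)$ depends only on $\gcd(n,N)$;*
* *(b) $D(n-1)+D(n)=0$ for every good $n$.*

*Then $D=0$.*

*Proof.* By (b),
$$J(n)=2D(n)=-2D(n-1)\qquad\text{for good }n.\tag{2}$$
In particular $J(1)=0$. By (a), it suffices to prove $J(q)=0$ for each divisor $q>1$ of $N$.

Write $N=\prod p^{e_p}$. By the Chinese remainder theorem, choose $n\ge2$ with
$$n\equiv q \pmod{p^{e_p}}\ \text{ if }p\mid 2q,\qquad n\equiv2\pmod{p^{e_p}}\ \text{ otherwise}.$$
Then $\gcd(n,N)=q$, so $J(q)=J(n)$. Modulo each odd prime factor of $N$, we have $n\equiv 0$ or $2$. Hence $n-1$ and $n+2$ are good. Also $n+1$ is good if $3\mid q$, and is divisible by $3$ otherwise.

Suppose first that $q$ is a power of $2$. Then $n$ is good and $n-1$ is prime to $N$. By (2), $J(n)=-2D(n-1)=-J(n-1)=-J(1)=0$. Thus $J$ vanishes at all good integers, and (2) gives
$$D(k-1)=D(k)=0\qquad\text{for good }k.\tag{3}$$

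If $3\mid q$, apply (3) to $k=n-1$ and $k=n+1$. This gives $J(n)=D(n)-D(n-1)=0$. Thus $J$ vanishes at all multiples of $3$.

If $3\nmid q$, apply (3) to $k=n-1$ and $k=n+2$. This gives $J(n)+J(n+1)=D(n+1)-D(n-1)=0$. Since $3\mid n+1$, we have $J(n+1)=0$, and so $J(n)=0$. ∎

## 4. Proof of the theorem

**The non-singular case.** We have $X_1^c\cong\{a\in\mathbb R^d: d_0f(a)=c\}$. So $A_1=0$ if $f$ is non-singular at $0$, and $A_1=1$ otherwise. Hence $f$ and $g$ are both singular or both non-singular.

If $f$ is non-singular, then $f$ and $d-1$ of the coordinates form a local Nash diffeomorphism $\varphi$ with $f=x_1\circ\varphi$. The same holds for $g$. From now on both are singular, so the exponents $\delta_i$ of $f$ and $\delta_i'$ of $g$ are at least $2$.

**Lemmas 1 and 2 apply.** Let $a\in\mathbb R^d\setminus\{0\}$ and $I=\{i:a_i\ne0\}$. The Newton polyhedron of $f$ is $\{\nu\in\mathbb R_{\ge0}^d:\sum_i\nu_i/\delta_i\ge1\}$. The simplex $\tau$ with vertices $\delta_ie_i$, $i\in I$, is a compact face, and $f_\tau$ is obtained from $f$ by setting $x_j=0$ for $j\notin I$. Since $f_\tau$ involves only the variables in $I$, non-degeneracy gives $i\in I$ with $\partial_if(a)=\partial_if_\tau(a)\neq0$. So $f$, and likewise $g$, has no critical point outside the origin.

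**The reflection identity.** Let $N=6\prod_i\delta_i\delta_i'$. Given $n\ge1$, take a multiple $M>n$ of $N$. The space $V_n$ is spanned by the $e_i$ with $\delta_i\mid n$. Hence $V_{M-n}=V_n$ and $V_{M-1}=\{0\}$, so
$$P_{M-n}=P_n,\qquad P_{M-1}=1 .$$
Also $\lfloor (M-n)/\delta_i\rfloor=M/\delta_i-1-\lfloor (n-1)/\delta_i\rfloor$, so
$$s(M-n)=s(M-1)-s(n-1).$$
Lemma 1 now gives $A_{M-1}\ne0$ and
$$\boxed{\,A_{M-n}=u^{\,s(n-1)+s(n)}\,A_{M-1}\,A_n\,}\tag{4}$$
The same holds for $g$.

**Conclusion.** Let $n$ be good, and write $n=2^rk$ with $k$ odd. Then $k$ is prime to $N$, so $V_k=\{0\}$. By Lemmas 1 and 2, $A_n\neq0$. Since $f$ and $g$ have the same invariants $A_1,A_2,\dots$, identity (4) yields
$$s_f(n-1)+s_f(n)=s_g(n-1)+s_g(n).$$
So $D=s_f-s_g$ satisfies condition (b) of Lemma 3. It also satisfies (a), because
$$D(n)-D(n-1)=\#\{i:\delta_i\mid n\}-\#\{i:\delta_i'\mid n\}.$$
Hence $D=0$, and these two counts agree for every $n$. By induction on $n$, we get $\#\{i:\delta_i=n\}=\#\{i:\delta_i'=n\}$ for every $n$. So the weights $1/\delta_i$ and $1/\delta_i'$ agree up to order. ∎

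## 5. The zeta functions do not suffice without convenience

This section is not needed for the theorem. It shows that Fichou's zeta functions alone cannot extend the theorem to non-convenient polynomials.

**Proposition.** *The polynomials*
$$f=x^9+xy^2+z^3,\qquad g=x^3+xy^3+z^3$$
*are non-degenerate, have isolated singularities, and have the different weights $(\frac19,\frac49,\frac39)$ and $(\frac39,\frac29,\frac39)$. All three zeta functions of Fact B are the same for $f$ and $g$.*

*Proof.* The partial derivatives of each polynomial vanish simultaneously only at the origin. The three exponent vectors of $f$ are linearly independent. So the equations $x_i\partial_if_\tau=0$ force every monomial of $f_\tau$ to vanish, and $f$ is non-degenerate. The same argument applies to $g$.

We compare the $A_n$ using Lemma 1. If $3\mid n$, then $V_n$ contains the $z$-axis. Forgetting $z$ maps each level set in $V_n$ bijectively onto $V_n\cap\{z=0\}$. So $A_n=0$ for both polynomials.

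If $3\nmid n$, then $V_n=\{0\}$ and $A_n=u^{-s(n)}$ for both. The equality $s_f(n)=s_g(n)$ reads
$$\lfloor n/9\rfloor+\lfloor 4n/9\rfloor=\lfloor 3n/9\rfloor+\lfloor 2n/9\rfloor .$$
For $n=1,2,4,5,7,8$, both sides equal $0,0,1,2,3,3$ respectively. Both increase by $5$ when $n$ increases by $9$. Hence $A_n(f)=A_n(g)$ for all $n$.

For either polynomial, replacing $\gamma$ by $(\lambda^{9w_i}\gamma_i)_i$ multiplies the value on $\gamma$ by $\lambda^9$. This gives bijections $\mathbb R^*\times X_n^1\to X_n^*$ and $X_n^1\to X_n^{-1}$ with constructible graphs. So the polynomials $\beta(X_n^1)$ determine all three zeta functions. By (1),
$$u^3\beta(X_{n-1}^0)=\beta(X_n^0)+(u-1)\beta(X_n^1)=u^{3n}A_n+u\,\beta(X_n^1).$$
Thus the $A_n$ determine $\beta(X_n^1)$ and $\beta(X_n^0)$ by induction on $n$. ∎

We make no claim about whether these two polynomials are arc-analytically equivalent.

## References

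[A] O. M. Abderrahmane, *Weighted homogeneous polynomials and blow-analytic equivalence*, Adv. Stud. Pure Math. 43 (2006), 333–345.

[C1] J.-B. Campesato, *On a motivic invariant of the arc-analytic equivalence*, Ann. Inst. Fourier 67 (2017), 143–196; arXiv:1512.07145.

[C2] J.-B. Campesato, *On the arc-analytic type of some weighted homogeneous polynomials*, arXiv:1612.08269, version dated December 2, 2017.

[C3] J.-B. Campesato, *Complete classification of Brieskorn polynomials up to the arc-analytic equivalence*, Math. Z. 290 (2018); arXiv:1708.04425.

[DL] J. Denef and F. Loeser, *Motivic exponential integrals and a motivic Thom–Sebastiani theorem*, Duke Math. J. 99 (1999); arXiv:math/9803048.

[Fi] G. Fichou, *Motivic invariants of arc-symmetric sets and blow-Nash equivalence*, Compositio Math. 141 (2005), 655–688.

[FF] G. Fichou and T. Fukui, *Motivic invariants of real polynomial functions and their Newton polyhedrons*, Math. Proc. Cambridge Philos. Soc. 160 (2016); arXiv:1009.1611.

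[Fu] T. Fukui, *Seeking invariants for blow-analytic equivalence*, Compositio Math. 105 (1997).

[KP] S. Koike and A. Parusiński, *Motivic-type invariants of blow-analytic equivalence*, Ann. Inst. Fourier 53 (2003); arXiv:math/0211426.

[MP1] C. McCrory and A. Parusiński, *Virtual Betti numbers of real algebraic varieties*, C. R. Math. Acad. Sci. Paris 336 (2003), 763–768.

[MP2] C. McCrory and A. Parusiński, *The weight filtration for real algebraic varieties*, in *Topology of Stratified Spaces*, MSRI Publ. 58 (2011), 121–160.
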